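\documentclass[10pt]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\Bbbk}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Twisted tensor products with no regular cover]{Graded twisted tensor products that are not finite over any regular algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin-Schelter regular algebras, Noether normalization, twisted tensor products, twisted homogeneous coordinate rings}
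\subjclass[2020]{16S38, 16E65, 14A22}

\begin{abstract}
We show that Noether normalization fails for noncommutative graded algebras, even if the polynomial ring is replaced by a noetherian Artin-Schelter regular algebra of arbitrary dimension and the map need not be injective. One counterexample is a two-generated PI twisted tensor product, and another is a four-generated Koszul domain. Both are strongly noetherian, Auslander-Gorenstein and Cohen-Macaulay, of GK dimension two. The obstruction lies in a Picard group. We prove that it is the only obstruction for two classes of twisted homogeneous coordinate rings, including all noncommutative curves whose automorphism is not parabolic.
\end{abstract}

\maketitle

\section{Introduction}

Artin and Schelter introduced their regular algebras in \cite{AS} to play the part of polynomial rings among noncommutative graded algebras. In commutative algebra, much of that part rests on a single fact:

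\begin{quotation}
Every finitely generated connected graded algebra is a finite module over a polynomial ring.
\end{quotation}

The polynomial ring can be taken to be a subring, by Noether normalization, or to map onto the algebra. To allow for both, we call a graded homomorphism $A\to B$ a \emph{regular cover} of $B$ if $A$ is noetherian and Artin-Schelter regular, and $B$ is a finitely generated $A$-module on each side. We do not restrict the dimension of $A$ or the degrees of its generators. An algebra with a regular cover is noetherian and has a balanced dualizing complex \cite{AZ,VdB}. Hence the noetherian algebras of \cite{SZ1} that fail the $\chi$ condition have no regular cover. This leaves the following question:

\begin{quotation}
Does every noetherian connected graded algebra with a balanced dualizing complex have a regular cover?
\end{quotation}

To our knowledge the question has been open, even for PI algebras and for domains of GK dimension two. J{\o}rgensen \cite{J} proved that an AS-Cohen-Macaulay algebra with a balanced dualizing complex is a factor of an AS-\emph{Gorenstein} algebra. Kirkman, Won and Zhang assume the existence of a regular cover in some of their degree bounds for invariants \cite{KWZ1}, and they define the concavity of an algebra as an infimum over its regular covers \cite{KWZ2}. Covers are known for algebras finite over their centers, and for twisted homogeneous coordinate rings of plane cubics that come from regular triples \cite{ATV}. Sklyanin algebras and their generalizations map to twisted homogeneous coordinate rings of elliptic curves and related varieties \cite{TV,CKS}.

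We answer the question in the negative. Throughout, $\k$ is an algebraically closed field. For $q\in\k^\times$ put $[n]_q=1+q+\dots+q^{n-1}$, and define
\[
R_q=\frac{\k\langle u,v,z\rangle}{\langle uv-vu-z,\ uz-qzu,\ vz-qzv,\ z^2\rangle},\qquad \deg u=\deg v=1,\quad \deg z=2,
\]
\[
S_q=\bigoplus_{n\ge0}\bigl\{g\in\k[x] : \deg g\le 4n,\ g'(0)=[n]_q\,g(0)\bigr\}\,t^n\ \subset\ \frac{\k\langle x,t\rangle}{\langle tx-qxt\rangle}.
\]
The algebra $S_q$ is graded by the exponent of $t$.

\begin{thm}[Proposition \ref{Rq}, Proposition \ref{Sq}]\label{intro1}
Assume that $q$ is not a root of unity.
\begin{enumerate}
\item The algebras $R_q$ and $S_q$ are generated in degree one and have GK dimension two. They are strongly noetherian, AS-Gorenstein, Auslander-Gorenstein and Cohen-Macaulay.
\item The algebra $R_q$ is PI and is a graded twisted tensor product with $\k[u]$. The algebra $S_q$ is a Koszul domain.
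\item Neither algebra is finite over any noetherian connected graded algebra of finite global dimension. In particular, neither has a regular cover.
\end{enumerate}
\end{thm}

A noetherian AS-Gorenstein algebra has a balanced dualizing complex \cite{Y}, so these are counterexamples. Adjoining central variables gives counterexamples of every integer GK dimension at least two.

A related problem is treated in the paper \cite{CG} of Conner and Goetz. They study twisted tensor products with a polynomial ring in one variable through their point schemes. In \cite[Section 6]{CG} they rule out embeddings of quantum $\P^1$'s in Sklyanin algebras by reading the relations as equations on a projective scheme. To rule out maps from regular algebras of all dimensions at once, we read the whole minimal resolution of $\k$ on a projective scheme. It becomes an exact complex of vector bundles, whose determinant must be trivial.

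\begin{thm}[Theorem \ref{obstruction}]\label{intro2}
Let $\L$ be a $\s$-ample invertible sheaf on a projective scheme $X$. Suppose that the twisted homogeneous coordinate ring $B(X,\L,\s)$ is finite over a noetherian connected graded algebra $A$ of finite global dimension. Then $r(t)=1/\bigl((1-t)H_A(t)\bigr)$ is a polynomial, and $r(\s^*)[\L]=0$ in $\Pic X$.
\end{thm}

For a quantum $\P^2$ and its point scheme, this is the relation $(\s^*-1)^2[\L]=0$ of Artin, Tate and Van den Bergh \cite{ATV}, of which Theorem \ref{intro2} is the extension to arbitrary dimension. All roots of $r$ are roots of unity. So $\L$ must be \emph{quasi-unipotent}, meaning that $((\s^*)^m-1)^e[\L]=0$ for some $m,e\ge1$. In two situations this condition is also sufficient.

\begin{thm}[Theorem \ref{PIsummary}, Theorem \ref{curvesummary}]\label{intro3}
Let $\L$ be $\s$-ample, and assume one of the following.
\begin{enumerate}
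\item The restriction of $\s$ to $X_\red$ has finite order.
\item The scheme $X$ is an integral curve and $\s$ is not parabolic.
\end{enumerate}
Then $B(X,\L,\s)$ has a regular cover if and only if $\L$ is quasi-unipotent. In case (2) the cover can be taken to be a regraded quantum $\P^1$ or $\P^2$.
\end{thm}

Parabolic automorphisms, defined in Section 5, occur only in characteristic zero. We do not decide that case.

Section 2 collects the definitions and published results that we use, and Section 3 proves Theorem \ref{intro2}. Section 4 treats $R_q$ and case (1) of Theorem \ref{intro3}. Section 5 treats $S_q$ and case (2).

\section{Preliminaries}

The characteristic of $\k$ is arbitrary. Graded algebras are $\mathbb N$-graded, and homomorphisms preserve degree. A graded algebra $A$ is \emph{connected} if $A_0=\k$ and every $A_n$ is finite-dimensional. We write $H_A$ for its Hilbert series. A homomorphism $A\to B$ is \emph{finite} if $B$ is a finitely generated $A$-module on each side.

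\subsection{Regular algebras and twisted tensor products}

A graded algebra $C$ is a \emph{graded twisted tensor product} of graded subalgebras $A$ and $B$ if multiplication $A\otimes B\to C$ is bijective \cite{CSV}.

\begin{defn}
A connected graded algebra $A$ is \emph{AS-Gorenstein} if, on each side, it has finite injective dimension $d$ and $\bigoplus_i\Ext^i_A(\k,A)$ is one-dimensional and concentrated in $i=d$. It is \emph{AS-regular} if it also has finite global and GK dimension. A \emph{quantum $\P^n$} is a quadratic AS-regular algebra of global dimension $n+1$.
\end{defn}

To \emph{regrade} an algebra is to multiply all degrees by a positive integer. This preserves AS-regularity.

\begin{prop}[{\cite[Section 2]{StZ}}]\label{cyclotomic}
Let $A$ be a noetherian connected graded algebra of finite global dimension. Then $p_A(t)=1/H_A(t)$ lies in $\Z[t]$, and all of its complex roots are roots of unity. The multiplicity of the root $1$ is the GK dimension of $A$.
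\end{prop}

We refer to \cite{L} for the Auslander-Gorenstein and Cohen-Macaulay properties, and to \cite{ASZ} for the strong noetherian property. The next lemma combines standard results.

\begin{lemma}\label{filtered}
Let $B$ be a connected graded algebra with an ascending filtration by finite-dimensional graded subspaces, starting from $\k$. Suppose that $\gr B$ is the factor of a skew polynomial ring by a regular sequence of homogeneous normal elements. Then $B$ is strongly noetherian, Auslander-Gorenstein, Cohen-Macaulay and AS-Gorenstein. If the variables have degree one and the normal elements have degree two in the grading of $B$, then $B$ is Koszul.
\end{lemma}

\begin{proof}
Skew polynomial rings have the first three properties. These pass to $\gr B$ and then to $B$ by \cite[Section 4]{ASZ}, \cite[Theorems 3.6, 5.10]{L} and \cite[Lemma 4.4]{SZ2}. The AS-Gorenstein property follows from \cite[Theorem 6.3]{L}. The Koszul property passes to the factor by a regular normal quadric, and from $\gr B$ to $B$ \cite[Sections 2.5, 4.7]{PP}.
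\end{proof}

\subsection{Twisted homogeneous coordinate rings}

Let $X$ be a nonempty projective $\k$-scheme, not necessarily reduced. Let $\s$ be an automorphism of $X$ and $\L$ an invertible sheaf. Put $\L_0=\O_X$ and $\L_n=\L\otimes\s^*\L\otimes\dots\otimes(\s^{n-1})^*\L$. The \emph{twisted homogeneous coordinate ring} is
\[
B(X,\L,\s)=\k\oplus\bigoplus_{n\ge1}H^0(X,\L_n),\qquad bc=b\otimes(\s^m)^*c\quad\text{for } \deg b=m.
\]
The sheaf $\L$ is \emph{$\s$-ample} if $H^i(X,\mathcal F\otimes\L_n)=0$ for all coherent $\mathcal F$, all $i>0$ and all $n\gg0$. We write $\Pic X$ additively.

\begin{thm}[\cite{AV,K}]\label{AV}
Suppose that $\L$ is $\s$-ample, and let $\mathcal F$ be coherent.
\begin{enumerate}
\item The sheaf $\L$ is also $\s^{-1}$-ample, and $B=B(X,\L,\s)$ is noetherian.
\item The sheaf $\mathcal F\otimes\L_n$ is globally generated for $n\gg0$.
\item The right $B$-module $\bigoplus_{n\ge0}H^0(X,\mathcal F\otimes\L_n)$ is finitely generated.
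\end{enumerate}
If $X$ is a curve, then every ample invertible sheaf is $\s$-ample.
\end{thm}

\begin{lemma}\label{reductions}
Let $\L$ be $\s$-ample and put $B=B(X,\L,\s)$.
\begin{enumerate}
\item A regular cover of $B(X,\L_m,\s^m)$ becomes a regular cover of $B$ after regrading by $m$. If $\L$ is quasi-unipotent for $\s$, then $\L_m$ is quasi-unipotent for $\s^m$.
\item Let $\phi:X\to X'$ be a finite morphism with $\phi\s=\s'\phi$. If $\L\cong\phi^*\L'$ with $\L'$ a $\s'$-ample sheaf, then $B(X',\L',\s')\to B$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $B(X,\L_m,\s^m)$ is the $m$th Veronese subring of $B$, and a noetherian graded ring is finite over each Veronese subring. Also $[\L_m]=(1+\s^*+\dots+(\s^*)^{m-1})[\L]$. This gives (1). For (2), apply Theorem \ref{AV}(3) to $\phi_*\O_X$. The statement for left modules follows because $B^{\rm op}\cong B(X,\L,\s^{-1})$.
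\end{proof}

\begin{thm}[{\cite[Theorems 6.8, 8.1]{ATV}}]\label{ATV}
Let $X$ be an integral plane cubic and $\L=\O_X(1)$. If $(\s^*-1)^2[\L]=0$, then $B(X,\L,\s)$ is a factor of a noetherian quantum $\P^2$.
\end{thm}

When $\s^*\L\cong\L$, the quantum $\P^2$ in Theorem \ref{ATV} is a twist of the polynomial ring by a linear automorphism.

\section{Regular covers and the Picard group}

In this section $\L$ is $\s$-ample and $B=B(X,\L,\s)$. We allow the algebra $A$ to be non-connected, since the proof is the same.

\begin{thm}\label{obstruction}
Let $A$ be a noetherian graded algebra of finite global dimension, and suppose that there is a finite map $A\to B$. Then there is a polynomial $r\in\Z[t]$ with $r(0)=1$ and
\[
r(\s^*)[\L]=0\quad\text{in }\Pic X.
\]
If $A$ is connected, one can take $r(t)=p_A(t)/(1-t)$, and so $\L$ is quasi-unipotent.
\end{thm}

\begin{proof}
Choose a finite resolution $P_\bullet$ of the right module $A_0=A/A_{\ge1}$ by finitely generated graded projective modules. We take $P_0=A$, and we take $P_i$ concentrated in positive degrees for $i>0$. Since $B$ is connected, the modules $F_i=P_i\otimes_AB$ are graded free, say
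\[
F_i=\bigoplus_{j\ge0}B(-j)^{b_{ij}}.
\]
Put $p_j=\sum_i(-1)^ib_{ij}$ and $p(t)=\sum_jp_jt^j$. Then $p(0)=1$. If $A$ is connected, the $P_i$ are free with the same graded ranks, so $p=p_A$.

The homology of $F_\bullet$ is $\Tor^A_\bullet(A_0,B)$. The left $A$-module $B$ has a resolution by finitely generated graded free modules, and $A_0\otimes_AA(-j)$ is concentrated in degree $j$. Hence
\begin{equation}\label{bounded}
H_i(F_\bullet)_n=0\quad\text{for all $i$ and all } n\gg0.
\end{equation}

Next we pass to sheaves on $X$. A homomorphism $B(-j)\to B(-j')$ is left multiplication by some $b\in B_{j-j'}$. The section $(\s^{j'})^*b$ of $\L_{j'}^{-1}\otimes\L_j$ is a morphism $\L_j^{-1}\to\L_{j'}^{-1}$. For $c\in B$ we have
\begin{equation}\label{product}
(\s^{j'})^*(bc)=(\s^{j'})^*b\otimes(\s^j)^*c .
\end{equation}
So this assignment respects composition, and $F_\bullet$ yields a bounded complex of vector bundles $\K_\bullet$ with
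\[
\K_i=\bigoplus_j(\L_j^{-1})^{b_{ij}}.
\]
For $n>j$, pullback by $\s^j$ identifies $B(-j)_n$ with $H^0(X,\L_j^{-1}\otimes\L_n)$. By \eqref{product}, these identifications give an isomorphism of complexes $(F_\bullet)_n\cong H^0(X,\K_\bullet\otimes\L_n)$ for $n\gg0$.

We claim that $\K_\bullet$ is exact. Let $\mathcal H_i$ be its homology sheaves. Take $n$ so large that the sheaves of cycles and boundaries have no $H^1$ after tensoring with $\L_n$, and that each $\mathcal H_i\otimes\L_n$ is globally generated. Then
\[
H^0(X,\mathcal H_i\otimes\L_n)\cong H_i(F_\bullet)_n,
\]
which is zero for large $n$ by \eqref{bounded}. Hence $\mathcal H_i=0$.

In a bounded exact complex of vector bundles, the alternating sums of the ranks and of the determinants both vanish. Thus $p(1)=0$ and $\sum_jp_j[\L_j]=0$. Since $p(1)=0$,
\[
r(t):=\frac{p(t)}{1-t}=-\sum_jp_j\,(1+t+\dots+t^{j-1}).
\]
Therefore $r(\s^*)[\L]=-\sum_jp_j[\L_j]=0$.

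If $A$ is connected, then by Proposition \ref{cyclotomic} the polynomial $r$ divides some $(t^m-1)^e$ in $\Z[t]$. So $\L$ is quasi-unipotent.
\end{proof}

The Picard group of a singular or non-reduced scheme can have the additive group of $\k$ as a quotient, and $\s^*$ can act there by an arbitrary nonzero scalar. This is the source of our examples.

\begin{cor}\label{character}
Suppose that there are a scalar $q\ne1$ and a homomorphism $\ell:\Pic X\to(\k,+)$ with $\ell\circ\s^*=q\ell$ and $\ell(\L)\ne0$. Let $A\to B$ be a finite map, where $A$ is noetherian of finite global dimension.
\begin{enumerate}
\item The scalar $q$ is algebraic over the prime field.
\item If $A$ is connected, then $p_A(q)=0$ and $q$ is a root of unity.
\end{enumerate}
\end{cor}

\begin{proof}
Applying $\ell$ to the relation in Theorem \ref{obstruction} gives $r(q)=0$. Since $r(0)=1$, the polynomial $r$ is nonzero over the prime field, which proves (1). In the connected case $r$ divides both $p_A$ and some $(t^m-1)^e$, which proves (2).
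\end{proof}

\section{Twisted tensor products on non-reduced schemes}

Here we study triples for which $\s$ has finite order on $X_\red$. The family $R_q$ is the basic example. Table \ref{Rtable} and the theorem below record what happens, and we prove the theorem last.

\begin{table}[h]
\caption{Regular covers $A\to R_q$}\label{Rtable}
\begin{tabular}{|c|c|c|}
\hline
Parameter & Cover exists & Condition on every cover\\
\hline
$q=1$ & yes & \\
\hline
$q\ne1$ a root of unity & yes & $p_A(q)=0$\\
\hline
$q$ not a root of unity & no & \\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{PIsummary}
Let $\L$ be $\s$-ample, and suppose that $\s$ has finite order on $X_\red$. Then $B(X,\L,\s)$ has a regular cover if and only if $\L$ is quasi-unipotent. The regular covers of $R_q$ are as described in Table \ref{Rtable}.
\end{thm}

\subsection{The algebras $R_q$}

Let $X$ be the double line obtained by gluing the spectra $U_0$ and $U_1$ of the subrings
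\[
\k[x]\oplus\e\,\k[x]\qquad\text{and}\qquad \k[x^{-1}]\oplus\e x^{-2}\,\k[x^{-1}]
\]
of $\k[x^{\pm1},\e]/(\e^2)$. Thus $X_\red=\P^1$, and the nilradical is $\O_{\P^1}(-2)$. Define $\s$ by $\s^*x=x$ and $\s^*\e=q\e$. Let $\L$ be the invertible sheaf generated by $1$ on $U_0$ and by $x+\e$ on $U_1$. It has degree one on $X_\red$, so it is $\s$-ample.

\begin{prop}\label{Rq}
Let $q\ne1$.
\begin{enumerate}
\item We have $R_q\cong B(X,\L,\s)$, and $\dim(R_q)_n=2n$ for $n\ge1$.
\item The algebra $R_q$ is PI and has the properties in Theorem \ref{intro1}(1). It is a graded twisted tensor product of $\k\langle v,z\rangle/\langle vz-qzv,z^2\rangle$ and $\k[u]$.
\item If $A\to R_q$ is finite, with $A$ noetherian connected graded of finite global dimension, then $p_A(q)=0$ and $q$ is a root of unity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Regard $B=B(X,\L,\s)$ as a subring of the skew polynomial ring over $\k[x^{\pm1},\e]/(\e^2)$ in a variable $t$ with $tf=\s^*(f)t$. Since $(x+\e)^{-1}=x^{-1}-\e x^{-2}$ is regular on $U_1$, both $1$ and $x+\e$ are global sections of $\L$. The elements
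\[
u=t,\qquad v=(x+\e)t,\qquad z=uv-vu=(q-1)\e t^2
\]
satisfy $uz=qzu$, $vz=qzv$ and $z^2=0$. So they define a homomorphism $R_q\to B$.

The relations show that $R_q$ is spanned by the monomials $v^au^b$ and $zv^au^b$. There are $2n$ of these in degree $n\ge1$. The image of $v^au^b$ is $x^at^{a+b}$ modulo $\e$, and the image of $zv^au^b$ is $(q-1)\e x^at^{a+b+2}$. These images are linearly independent. The exact sequence
\[
0\to\O_{\P^1}(n-2)\to\L_n\to\O_{\P^1}(n)\to0
\]
gives $\dim B_n=2n$ for $n\ge1$. Hence $R_q\to B$ is an isomorphism.

(2) The basis just found gives the twisted tensor product decomposition. The ideal generated by $z$ has square zero and the factor ring is commutative, so $R_q$ is PI. Filter $R_q$ by giving each of $u,v,z$ filtration degree one. The associated graded ring is a skew polynomial ring in $u,v,z$ modulo $z^2$, so Lemma \ref{filtered} applies.

(3) Every invertible sheaf is trivial on $U_0$ and on $U_1$, since these are affine with reduction $\mathbb A^1$. So it is given by a transition function $cx^n(1+\e g)$ with $c\in\k^\times$ and $g\in\k[x^{\pm1}]$. Changing the trivializations changes $g$ by an element of $\k[x]+x^{-2}\k[x^{-1}]$. Therefore the coefficient of $x^{-1}$ in $g$ defines a homomorphism $\ell:\Pic X\to\k$. Clearly $\ell\circ\s^*=q\ell$. As $x+\e=x(1+\e x^{-1})$, we have $\ell(\L)=1$. Now apply Corollary \ref{character}.
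\end{proof}

\begin{rmk}
The algebra $R_q$ occurs in the theory of quantum groups. For $q=p^2\ne1$ it is the even part of Manin's one-parameter quantum supermatrix algebra of size $(1|1)$ \cite{M}. There $u$ and $v$ are the diagonal entries, and $z$ is a multiple of the product of the two odd entries.
\end{rmk}

\subsection{Covers by enveloping algebras}

Now let $X$ be any projective scheme, and suppose that $\s$ is the identity on $X_\red$. We regard $\s$ as an automorphism of the sheaf of $\k$-algebras $\O_X$.

Let $\N$ be the nilradical. On each coherent sheaf $\N^i/\N^{i+1}$ the map $\s$ is $\O_{X_\red}$-linear, so it satisfies a nonzero polynomial over $\k$. The same therefore holds on $\O_X$, which is the direct sum of its generalized eigensheaves. Let $\O^u$ be the generalized eigensheaf for the eigenvalue $1$. It is a sheaf of subalgebras, and it maps onto $\O_{X_\red}$.

\begin{lemma}\label{descent}
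If $(\s^*-1)^e[\L]=0$ for some $e$, then $\L\cong\L^u\otimes_{\O^u}\O_X$ for an invertible $\O^u$-module $\L^u$.
\end{lemma}

\begin{proof}
Let $\mathcal Q=\O_X^\times/(\O^u)^\times$. Since $(\O^u)^\times$ maps onto $\O_{X_\red}^\times$, the images of the sheaves $1+\N^i$ for $i\ge1$ form a finite filtration of $\mathcal Q$. The $i$th factor is the quotient of $\N^i/\N^{i+1}$ by its generalized eigensheaf for the eigenvalue $1$. So $\s-1$ is bijective on each factor, hence on $\mathcal Q$, hence on $H^1(X,\mathcal Q)$. It follows that $[\L]$ maps to zero in $H^1(X,\mathcal Q)$. Therefore it comes from $H^1(X,(\O^u)^\times)$.
\end{proof}

\begin{prop}\label{Lie}
Suppose that $\s$ is the identity on $X_\red$, that $\L$ is $\s$-ample, and that $(\s^*-1)^e[\L]=0$. Then $B=B(X,\L,\s)$ is finite over the enveloping algebra of a finite-dimensional, positively graded Lie algebra.
\end{prop}

\begin{proof}
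Choose $\L^u$ as in Lemma \ref{descent}, and form the subring $B^u=\k\oplus\bigoplus_{n\ge1}H^0(X,\L^u_n)$ of $B$.

We first show that $B^u$ is nilpotent as a Lie algebra. Let $U$ be an affine open set on which $\L^u$ is trivial, and put $D=\O^u(U)$. Let $D^i$ be the span of all products
\[
(\s-1)^{a_1}(f_1)\cdots(\s-1)^{a_s}(f_s),\qquad f_j\in D,\quad a_j\ge0,\quad \textstyle\sum_j a_j\ge i.
\]
Then $D^iD^j\subset D^{i+j}$. The identity
\[
(\s-1)(fg)=(\s-1)(f)\,g+f\,(\s-1)(g)+(\s-1)(f)\,(\s-1)(g)
\]
shows that $(\s-1)D^i\subset D^{i+1}$. The operator $\s-1$ is nilpotent on $D$, and its image lies in the nilpotent ideal $\N(U)$. So $D^i=0$ for $i\gg0$. For $f\in D^i$ and $g\in D^j$ we have, in the skew polynomial ring $D[t;\s]$,
\[
[ft^a,gt^b]=\bigl(f\s^a(g)-g\s^b(f)\bigr)t^{a+b}\in D^{i+j+1}t^{a+b}.
\]
Thus $D[t;\s]$ is Lie nilpotent. Restriction to a finite open cover embeds $B^u$ in a finite product of such rings, so $B^u$ is Lie nilpotent.

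The restriction $\bar\L$ of $\L$ to $X_\red$ is ample. The kernel of $\L^u_n\to\bar\L^n$ has a finite filtration with factors $\mathcal G\otimes\bar\L^n$, for coherent sheaves $\mathcal G$ on $X_\red$ that do not depend on $n$. By Serre vanishing we may fix $n$ such that $\bar\L^n$ is very ample and $B^u_n\to H^0(X_\red,\bar\L^n)$ is onto. Let $\mathfrak n$ be the Lie subalgebra of $B^u$ generated by $B^u_n$. It is nilpotent and finitely generated, hence finite-dimensional.

It remains to show that $U(\mathfrak n)\to B$ is finite. Let $C$ be the commutative subring of $\bigoplus_mH^0(X_\red,\bar\L^m)$ generated by $H^0(X_\red,\bar\L^n)$. The ideal $B_{\ge1}$ is filtered by the ideals $\bigoplus_{m\ge1}H^0(X,\N^i\L_m)$. The $i$th factor embeds in
\[
M_i=\bigoplus_{m\ge1}H^0\bigl(X_\red,(\N^i/\N^{i+1})\otimes\bar\L^m\bigr).
\]
On the right, $U(\mathfrak n)$ acts on $M_i$ through the usual action of $C$, over which $M_i$ is finitely generated. On the left, an element of degree $d$ acts by $\s^d$ followed by multiplication by its image in $C$. Applying $\s^{-m}$ in degree $m$ converts this into the usual action. Since $C$ is noetherian, each factor is finitely generated on each side.
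\end{proof}

The algebra $U(\mathfrak n)$ is an iterated graded Ore extension of $\k$, so it is noetherian and AS-regular.

\begin{rmk}
Even when covers exist, their dimension is not bounded in terms of the GK dimension of $B$. Assume that ${\rm char}\,\k=0$. Let $X$ be $\P^1$ with structure sheaf $\O\oplus\O(-2)^{\oplus s}$, where the second summand has square zero. Let $\s$ act on that summand by a unipotent Jordan block of size $s$. Then $\Pic X=\Z\oplus\k^s$. Choose $\L$ of class $(1,\xi)$, where $\xi$ is a cyclic vector for $\s^*$.

The ring $B(X,\L,\s)$ has GK dimension two, and it has a regular cover by Proposition \ref{Lie}. If $A$ is a cover of GK dimension $g$, then Theorem \ref{obstruction} and Proposition \ref{cyclotomic} give $(\s^*-1)^{g-1}\xi=0$. Hence $g\ge s+1$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{PIsummary}]
Necessity is Theorem \ref{obstruction}. For sufficiency, Lemma \ref{reductions}(1) lets us replace $(\s,\L)$ by $(\s^m,\L_m)$. So we may assume that $\s$ is the identity on $X_\red$ and that $(\s^*-1)^e[\L]=0$. Proposition \ref{Lie} then provides a regular cover.

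The algebra $R_1$ is a factor of the enveloping algebra of the Heisenberg Lie algebra. If $q\ne1$ is a root of unity, then the automorphism in Proposition \ref{Rq} has finite order, so $\L$ is quasi-unipotent and a cover exists. The remaining entries of Table \ref{Rtable} are Proposition \ref{Rq}(3).
\end{proof}

\section{Noncommutative curves}

Throughout this section $X$ is an integral projective curve with normalization $\nu:\widetilde X\to X$, and $\L$ is ample.

Suppose that $\s$ has infinite order. Then $\widetilde X$ has genus at most one. If the genus is one, then $X$ is smooth, because an automorphism of an elliptic curve that preserves a nonempty finite set has finite order. If $\widetilde X=\P^1$, then $\s$ has one or two fixed points there. With one fixed point we call $\s$ \emph{parabolic}; this forces ${\rm char}\,\k=0$. With two fixed points we call $\s$ \emph{multiplicative}. In that case we choose a coordinate $x$ with $\s^*x=qx$, and $q$ is not a root of unity.

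Table \ref{curvetable} lists the non-parabolic cases.

\begin{table}[h]
\caption{Regular covers of $B(X,\L,\s)$ for an integral curve $X$}\label{curvetable}
\begin{tabular}{|c|c|c|}
\hline
Case & Sheaves $\L$ that admit a cover & A cover, up to regrading\\
\hline
$\s$ of finite order & all & quantum $\P^1$\\
\hline
$X$ smooth of genus one & all & quantum $\P^2$\\
\hline
$\s$ multiplicative, $\nu(0)\ne\nu(\infty)$ & quasi-unipotent & quantum $\P^1$\\
\hline
$\s$ multiplicative, $\nu(0)=\nu(\infty)$ & quasi-unipotent & quantum $\P^2$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{curvesummary}
Suppose that $\s$ is not parabolic. Then $B(X,\L,\s)$ has a regular cover if and only if $\L$ is quasi-unipotent. When a cover exists, it can be chosen as in Table \ref{curvetable}, with generators of arbitrarily large degree.
\end{thm}

We first treat $S_q$ and then construct the covers. The proof of the theorem closes the section.

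\subsection{The algebras $S_q$}

Let $X$ be the cuspidal curve obtained from $\P^1$ by replacing the local ring at $0$ with
\[
\O_{X,0}=\{f\in\O_{\P^1,0}:f'(0)=0\}.
\]
Let $\s^*x=qx$. Let $\L\subset\k(x)$ be the invertible sheaf that equals $\O(4\infty)$ away from the cusp and has stalk $(1+x)\O_{X,0}$ at the cusp.

\begin{prop}\label{Sq}
Let $q\ne1$.
\begin{enumerate}
\item We have $S_q=B(X,\L,\s)$.
\item The algebra $S_q$ is a Koszul domain with Hilbert series $(1+t)^2/(1-t)^2$, and it has the properties in Theorem \ref{intro1}(1).
\item If $A\to S_q$ is finite, with $A$ noetherian connected graded of finite global dimension, then $p_A(q)=0$ and $q$ is a root of unity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sheaf $\L_n$ equals $\O(4n\infty)$ away from the cusp. At the cusp it is generated by $\prod_{i=0}^{n-1}(1+q^ix)$. So its stalk there consists of the $g\in\O_{\P^1,0}$ with $g'(0)=[n]_q\,g(0)$.

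(2) The algebra $S_q$ is a subring of a domain, and $\dim(S_q)_n=4n$ for $n\ge1$. Filter it by giving $gt^n$ the filtration degree $5n-{\rm ord}_0(g)$. Then $\gr S_q$ is the span of the $x^it^n$ with $0\le i\le4n$ and $i\ne1$. It is generated by
\[
a=t,\qquad b=x^2t,\qquad c=x^3t,\qquad d=x^4t.
\]
These elements commute up to powers of $q$, and they satisfy $ad=q^2b^2$ and $bd=qc^2$.

Let $P$ be the skew polynomial ring in $a,b,c,d$ with the same commutation rules. The quadrics $ad-q^2b^2$ and $bd-qc^2$ are normal in $P$, because each is homogeneous for both the $x$-degree and the $t$-degree. The factor of $P$ by these quadrics is spanned by the monomials $a^ib^jc^kd^l$ with $j,k\le1$. There are $4n$ of these in degree $n\ge1$, so this factor is $\gr S_q$. Its Hilbert series is $(1-t^2)^2/(1-t)^4$, so the quadrics form a regular sequence. Lemma \ref{filtered} now applies.

(3) Every invertible sheaf on $X$ is isomorphic to a unique subsheaf $\mathcal M\subset\k(x)$ that generates some $\O(j\infty)$ on $\P^1$. Let $h$ generate $\mathcal M$ at the cusp, and put $\ell(\mathcal M)=h'(0)/h(0)$. This does not depend on $h$, since units of $\O_{X,0}$ have vanishing derivative at $0$. The map $\ell:\Pic X\to\k$ is a homomorphism with $\ell\circ\s^*=q\ell$ and $\ell(\L)=1$. Now apply Corollary \ref{character}.
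\end{proof}

Propositions \ref{Rq} and \ref{Sq} together prove Theorem \ref{intro1}.

\begin{rmk}
If $q$ is transcendental over the prime field, then Corollary \ref{character}(1) gives more. Neither $R_q$ nor $S_q$ is then finite over any noetherian $\mathbb N$-graded algebra of finite global dimension, connected or not.

GK dimension two is the smallest possible for a counterexample. If $B$ is noetherian connected graded of GK dimension one, with prime radical $N$, then $B/N$ is finite over its center \cite{SSW}. So $B/N$ is finite over $\k[y]$ for some homogeneous $y$. Each $N^i/N^{i+1}$ is finite over $B/N$, so $B$ is finite over the subalgebra generated by a lift of $y$.
\end{rmk}

\subsection{Covers by quantum lines and planes}

Suppose that $\s$ is multiplicative. The points of $\P^1$ lying over singularities of $X$ form a finite $\s$-stable set, so they lie in $\{0,\infty\}$. Put $X_0=\P^1$ if $\nu(0)\ne\nu(\infty)$. Otherwise let $X_0$ be the nodal curve obtained by gluing $0$ to $\infty$. In both cases $\nu$ factors through a bijective morphism $X_0\to X$.

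The group $\Pic^0X_0$ is trivial in the first case. In the second case it is $\k^\times$, given by the gluing parameter. Any automorphism $x\mapsto\lambda x$ acts trivially on $\Pic^0X_0$ and preserves degrees. So it satisfies $(\s^*-1)^2=0$ on $\Pic X_0$.

\begin{lemma}\label{unique}
Two quasi-unipotent classes in $\Pic X$ with the same image in $\Pic X_0$ are equal.
\end{lemma}

\begin{proof}
The kernel $K$ of $\Pic X\to\Pic X_0$ is the product of the groups $\O_{X_0,y}^\times/\O_{X,y}^\times$ over the singular points $y$. Filter these groups by the order of vanishing of $f-1$ at the points of $\P^1$ over $y$. The filtration is finite. Its factors are vector spaces on which $\s^*$ has eigenvalues $q^{\pm i}$ with $i\ge1$. Since $q$ is not a root of unity, $(\s^*)^m-1$ is bijective on $K$ for every $m\ge1$. So $K$ contains no nonzero quasi-unipotent class.
\end{proof}

\begin{prop}\label{multiplicative}
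Suppose that $\s$ is multiplicative and $\L$ is quasi-unipotent. Then for arbitrarily large $m$, the ring $B(X,\L_m,\s^m)$ is finite over a quantum $\P^1$ if $X_0=\P^1$, and over a noetherian quantum $\P^2$ if $X_0$ is nodal.
\end{prop}

\begin{proof}
Put $\delta=1$ in the first case and $\delta=3$ in the second. Let $m$ be a large multiple of $\delta$, and write $\deg\L_m=\delta e$. For large $e$, a function that vanishes to order $e$ at the points over a singularity lies in the conductor. Hence $x\mapsto x^e$ defines a finite morphism $\phi:X\to X_0$. It satisfies $\phi\s^m=\s'\phi$, where $\s'$ is $x\mapsto q^{me}x$.

The composite $X_0\to X\to X_0$ multiplies degrees by $e$ and preserves gluing parameters. So there is a sheaf $\L'$ of degree $\delta$ on $X_0$ such that $\phi^*\L'$ and $\L_m$ have the same image in $\Pic X_0$. Since $(\s'^*-1)^2[\L']=0$, the sheaf $\phi^*\L'$ is quasi-unipotent. Lemma \ref{unique} gives $\phi^*\L'\cong\L_m$.

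By Lemma \ref{reductions}(2), the ring $B(X,\L_m,\s^m)$ is finite over $B(X_0,\L',\s')$. If $X_0=\P^1$, the latter is a skew polynomial ring in two variables. Otherwise $\L'$ embeds $X_0$ as a plane cubic, and Theorem \ref{ATV} applies.
\end{proof}

\begin{prop}\label{elliptic}
Suppose that $X$ is smooth of genus one. Then for arbitrarily large $m$, the ring $B(X,\L_m,\s^m)$ is finite over a noetherian quantum $\P^2$.
\end{prop}

\begin{proof}
Some power of $\s$ is a translation, so we may assume that $\s$ is one. Let $e$ be a large multiple of $\deg\L$, and choose $m$ with $\deg\L_m=3e^2$. Let $\phi:X\to X$ be multiplication by $e$. Then $\phi$ has degree $e^2$, and $\phi^*$ is surjective on $\Pic^0X$. So $\L_m\cong\phi^*\L'$ for some $\L'$ of degree three. Also $\phi\s^m=\s'\phi$ for a translation $\s'$. Translations act trivially on $\Pic^0X$, so $(\s'^*-1)^2[\L']=0$. The result follows from Lemma \ref{reductions}(2) and Theorem \ref{ATV}.
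\end{proof}

\begin{proof}[Proof of Theorem \ref{curvesummary}]
Necessity is Theorem \ref{obstruction}. If $\s$ has finite order, take a large $m$ with $\s^m=1$. Two sections of $\L_m$ without a common zero then generate a commutative polynomial ring over which $B(X,\L_m,\s^m)$ is finite. The other rows of Table \ref{curvetable} are Propositions \ref{elliptic} and \ref{multiplicative}. In each case Lemma \ref{reductions}(1) gives a regular cover of $B(X,\L,\s)$ generated in degree $m$.
\end{proof}

\begin{rmk}
By \cite{ASt}, a connected graded domain $S$ of GK dimension two, generated in degree one, has finite codimension in some $B(X,\L,\s)$ with $X$ an integral curve and $\L$ ample. The covers in Theorem \ref{curvesummary} can be chosen to take values in $S$, because their generators have arbitrarily large degree. So the same criterion decides whether $S$ has a regular cover. In positive characteristic this accounts for all such domains.

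Two cases are not settled here. The first is that of a singular curve with a parabolic automorphism. The second is whether the invariant ring of a finite group acting on a noetherian AS-regular algebra always has a regular cover; we do not claim that $R_q$ or $S_q$ is such a ring.
\end{rmk}

\end{document}
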